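\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\sX}{\mathscr{X}}
\renewcommand{\phi}{\varphi}
\let\defn\emph
\DeclareMathOperator{\rrk}{rrk}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{An elementary proof of the isogeny classification of cubic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

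\begin{document}

\begin{abstract}
Bik, Danelon, and Snowden proved that a cubic space of countable dimension embeds into a non-degenerate one exactly when its \emph{residual rank} does not exceed that of the target. We give a short, self-contained proof of this theorem. It uses only linear algebra and the solvability of quadratic and cubic equations in one variable, and a single construction handles both finite and infinite residual rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $\ne 2,3$. A \defn{cubic space} is a $k$-vector space together with a cubic form, that is, a function $v \mapsto f(v,v,v)$ with $f$ symmetric and trilinear. Bik, Danelon, and Snowden \cite{BDS} discovered that a single numerical invariant decides which cubic spaces of countable dimension embed into a given non-degenerate one. Their proof rests on the commutative algebra developed around Stillman's conjecture. The aim of this note is to prove their theorem directly.

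\subsection{Background}

As in \cite{BDS}, an \defn{embedding} of a cubic space $(W,g)$ into a cubic space $(V,f)$ is a linear map $\phi \colon W \to V$ with $f \circ \phi=g$. Spaces admitting embeddings in both directions are \defn{isogenous}. A form has \defn{finite strength} if it is a finite sum of products of two forms of lower degree, and \defn{infinite strength} otherwise. The space $(V,f)$ is \defn{non-degenerate} when $f$ has infinite strength. Embeddings induce a partial order on the set $\sX_3$ of isogeny classes of non-degenerate cubic spaces of countable dimension.

\subsection{Residual rank}

A basis of $V$ determines coordinates $x_i$, in which a form is a possibly infinite linear combination of monomials. It can then be differentiated term by term.

\begin{definition}[\cite{BDS}]
The \defn{residual rank} $\rrk(V) \in \bN \cup \{\infty\}$ of $(V,f)$ is the dimension of the span of the derivatives $\partial f/\partial x_i$, taken modulo quadratic forms of finite strength.
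\end{definition}

\begin{example} \label{ex:model}
For $r \in \bN \cup \{\infty\}$, consider $\sum_{1 \le i \le r} x_i q_i+\sum_{j \ge 1} z_j^3$, where $q_i=\sum_{j \ge 1} y_{i,j}^2$. The derivatives in the $y$ and $z$ variables have finite strength. Those in the $x$ variables are the $q_i$, and a non-trivial linear combination of these has infinite rank, hence infinite strength. So the residual rank is $r$.
\end{example}

\subsection{Statement of results}

We prove the following two statements, which are Theorem~1.4 and Corollary~1.5 of \cite{BDS}. The definition of embedding does not ask for injectivity, so we record that separately.

\begin{theorem} \label{mainthm}
Suppose that $V$ is a non-degenerate cubic space, of any dimension, and that $W$ is a cubic space of dimension $\le \aleph_0$. There is an embedding $W \to V$ if and only if $\rrk(W) \le \rrk(V)$. In that case there is an injective one.
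\end{theorem}

\begin{corollary} \label{maincor}
Residual rank identifies the poset $\sX_3$ with $\bN \cup \{\infty\}$.
\end{corollary}

\subsection{The method}

We write the form on $W$ as a series of terms $\lambda \ell^2+a\ell^3$, with $\lambda$ and $\ell$ linear and $a$ a scalar (Proposition~\ref{prop:series}). We then build the embedding one term at a time: for a suitable $u \in V$, replacing a map $\phi$ by $\phi+\ell u$ adds exactly one such term to $f \circ \phi$ (Lemma~\ref{lem:step}). To find $u$ we must solve several quadratic equations and one cubic equation, and we do this by hand (Proposition~\ref{prop:values}).

The proof in \cite{BDS} solves these equations using the regular sequences of Erman, Sam, and Snowden \cite[Theorem~5.5]{ESS}, together with faithful flatness. It also uses Witt's theorem and the dimension theorem for projective varieties. It treats finite and infinite residual rank separately, each with its own model space, its own notion of a ``good table'' of vectors, and two lemmas for enlarging tables. None of this is needed here, and our proofs use no result from the papers we cite.

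\subsection{Related work}

The closest earlier work is \cite{BDS}, from which we take Example~\ref{ex:model}, Proposition~\ref{prop:mono}, and the plan of choosing vectors successively subject to finitely many equations. Proposition~\ref{prop:series} reworks the decompositions in \cite[Lemmas~4.3 and~5.5]{BDS}. Lemma~\ref{lem:cofinite} is standard; compare the treatment of q-rank in \cite{DES}.

The statement of Proposition~\ref{prop:values} is also known. It is a case of \cite[Theorem~2.1]{BDS}, and of the universality theorem of Kazhdan and Ziegler \cite{KZ}, which was extended to tensors in \cite{BDDE}. Our proof is a variant of Brauer's method of choosing orthogonal vectors \cite{Brauer}. Bik, Draisma, and Snowden \cite{BDrS} apply that method to forms of high strength in all degrees, relying on theorems of Ananyan and Hochster \cite{AH}. For one cubic and several quadrics, a change of sign turns out to be enough.

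Danelon and Snowden \cite[\S 3.1]{DS} keep a new vector outside a given subspace by imposing an inhomogeneous linear equation, as we do in Lemma~\ref{lem:step}. Their paper also announces a classification of general tensor spaces up to isogeny, which to our knowledge has not appeared.

\subsection{Notation}

A form and its symmetric multilinear form share a name, so that $f(v)=f(v,v,v)$ for a cubic and $q(v)=q(v,v)$ for a quadric. For $\ell \in W^*$ and $u \in V$, we write $\ell u$ for the linear map $w \mapsto \ell(w)u$.

\section{Preliminaries} \label{s:prelim}

\subsection{Cofinite subspaces}

Call a subspace \defn{cofinite} if it has finite codimension. A finite intersection of cofinite subspaces is cofinite.

\begin{lemma} \label{lem:cofinite}
A quadratic or cubic form $h$ has finite strength if and only if it vanishes on a cofinite subspace.
\end{lemma}

\begin{proof}
If $h$ is a finite sum of products of forms of lower degree, then each product has a linear factor, and $h$ vanishes on the common kernel of these factors. Conversely, suppose that $h$ vanishes on a cofinite subspace $U$. Choose coordinates in which $U$ is given by $x_1=\cdots=x_s=0$. Each monomial of $h$ involves one of $x_1,\ldots,x_s$, and so $h=x_1h_1+\cdots+x_sh_s$ for some forms $h_i$.
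\end{proof}

\subsection{Values of forms of infinite strength}

The next result supplies every vector that we will need.

\begin{proposition} \label{prop:values}
Let $f$ be a cubic form on $V$ of infinite strength. Let $q=(q_1,\ldots,q_m)$ be a tuple of quadratic forms on $V$, every non-trivial linear combination of which has infinite strength. Then $(q,f) \colon V \to k^m \times k$ is surjective on every coset of every cofinite subspace.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cofinite}, if $U$ is any cofinite subspace then $f$ is non-zero on $U$ and $q(U)$ spans $k^m$. Call $x$ and $y$ \defn{orthogonal} if $q_i(x,y)=0$ for all $i$; in this case $q(x+y)=q(x)+q(y)$. The vectors orthogonal to a given finite set form a cofinite subspace.

\textit{Step 1: every cofinite $U$ contains a finite dimensional subspace $D$ with $q(D)=k^m$.} Choose $d_1,\ldots,d_m \in U$ in turn, with $d_i$ orthogonal to the earlier vectors and $q(d_i)$ outside the span of their values. Then the $q(d_i)$ form a basis of $k^m$, and $q(\sum t_id_i)=\sum t_i^2q(d_i)$. Every scalar is a square, so we can take $D$ to be the span of the $d_i$.

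\textit{Step 2: every cofinite $U$ contains a vector $z$ with $q(z)=0$ and $f(z) \ne 0$.} Take $D \subset U$ as in Step~1. The vectors $y \in U$ that are orthogonal to $D$ and satisfy $f(D,D,y)=0$ form a cofinite subspace, so one of them has $f(y) \ne 0$. Pick $d \in D$ with $q(d)=-q(y)$. Then $q(y \pm d)=0$, while
\begin{displaymath}
f(y+d)+f(y-d)=2f(y)+6f(d,d,y)=2f(y) \ne 0.
\end{displaymath}
Thus one of $y+d$ and $y-d$ serves as $z$.

\textit{Step 3: conclusion.} Fix a coset $v+U$ and a point $(b,a) \in k^m \times k$. Step~1 gives $d \in U$ orthogonal to $v$ with $q(d)=b-q(v)$, so that $x=v+d$ has $q(x)=b$. Step~2 gives $z \in U$ orthogonal to $x$ with $q(z)=0$ and $f(z) \ne 0$. Then $q(x+tz)=b$ for all $t \in k$. As $f(x+tz)$ is a polynomial in $t$ of degree exactly three, it takes the value $a$.
\end{proof}

\section{Residual rank} \label{s:rrk}

Let $(V,f)$ be a cubic space. The derivative of $f$ along $v \in V$ is the quadratic form $\partial_vf \colon u \mapsto 3f(v,u,u)$, which depends linearly on $v$. Put
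\begin{displaymath}
N_f=\{v \in V \mid \text{$\partial_vf$ has finite strength}\}.
\end{displaymath}
This is the kernel of the map sending $v$ to the class of $\partial_v f$ modulo forms of finite strength. The image of that map is spanned by the classes of the $\partial f/\partial x_i$, so $\rrk(V)=\dim(V/N_f)$.

\begin{proposition} \label{prop:mono}
If $\phi \colon (W,g) \to (V,f)$ is an embedding then $\rrk(W) \le \rrk(V)$.
\end{proposition}

\begin{proof}
We have $\partial_wg=(\partial_{\phi(w)}f) \circ \phi$. Hence $N_g$ contains $\phi^{-1}(N_f)$, whose codimension is at most $\dim(V/N_f)$.
\end{proof}

We next break a cubic form into the terms that will be realized in \S \ref{s:proof}.

\begin{proposition} \label{prop:series}
Let $g$ be a cubic form on a space $W$ with basis $w_1,w_2,\ldots$ and coordinates $x_1,x_2,\ldots$. Let $r \in \bN \cup \{\infty\}$, and assume that $w_j \in N_g$ for all $j>r$. Then
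\begin{displaymath}
g=\sum_{n \ge 1} (\lambda_n\ell_n^2+a_n\ell_n^3)
\end{displaymath}
for some $\lambda_n,\ell_n \in W^*$ and $a_n \in k$ such that:
\begin{enumerate}[(a)]
\item Each $w \in W$ is killed by all but finitely many $\ell_n$, and each $x_j$ is among the $\ell_n$.
\item Each $\lambda_n$ lies in the span of $\{x_i\}_{i \le r}$, and also in the span of $\ell_1,\ldots,\ell_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_j$ be the space of linear forms involving only $x_j,x_{j+1},\ldots$. Sorting the monomials of $g$ by their first two variables gives
\begin{displaymath}
g=\sum_{i \ge 1} x_ig_i, \qquad g_i=\sum_{j \ge i} x_j\mu_{i,j}, \qquad \mu_{i,j} \in L_j.
\end{displaymath}
Thus $g$ is the sum of the forms $x_ix_j\mu_{i,j}$ with $i \le \min(j,r)$ and the forms $x_jg_j$ with $j>r$. For the first kind, we have
\begin{equation} \label{eq:squares}
x_ix_j\mu_{i,j}=\tfrac14 x_i(x_j+\mu_{i,j})^2-\tfrac14 x_i(x_j-\mu_{i,j})^2.
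\end{equation}
Now let $j>r$. On the cofinite subspace $x_1=\cdots=x_j=0$, the form $g_j$ agrees with $\partial g/\partial x_j$, which has finite strength. By Lemma~\ref{lem:cofinite}, $g_j$ is therefore a finite sum of products of two linear forms. Setting $x_1,\ldots,x_{j-1}$ to zero does not change $g_j$, so we may take the factors in $L_j$. The identity
\begin{displaymath}
24\alpha\beta\gamma=\sum_{\epsilon,\delta=\pm1} \epsilon\delta\,(\alpha+\epsilon\beta+\delta\gamma)^3
\end{displaymath}
then writes $x_jg_j$ as a finite sum of terms $a\ell^3$ with $\ell \in L_j$.

List the terms in blocks indexed by $j=1,2,\ldots$. Block $j$ begins with the zero term given by $\ell=x_j$, $\lambda=0$, $a=0$. It continues with the terms in \eqref{eq:squares} for $i \le \min(j,r)$ and, if $j>r$, the terms of $x_jg_j$. Each block is finite and every $\ell$ in block $j$ belongs to $L_j$, which gives (a). Every $\lambda$ in block $j$ is a multiple of some $x_i$ with $i \le \min(j,r)$, or is zero. Since $x_i$ heads block $i$, this gives (b).
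\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{s:proof}

Proposition~\ref{prop:mono} gives one direction of the theorem. For the other, fix a non-degenerate cubic space $(V,f)$, and put $N=N_f$ and $r=\rrk(V)$. Note that $V$ is infinite dimensional, by Lemma~\ref{lem:cofinite}.

\subsection{Adding one term}

The following lemma is the inductive step.

\begin{lemma} \label{lem:step}
Let $\phi \colon W \to V$ be a linear map with finite dimensional image $E$. Let $\lambda,\ell \in W^*$ and $a \in k$, and assume that $\lambda$ vanishes on $\phi^{-1}(N)$. Then there is a vector $u \in V \setminus E$ with
\begin{displaymath}
f \circ (\phi+\ell u)=f \circ \phi+\lambda\ell^2+a\ell^3.
\end{displaymath}
Moreover, we can take $u \in N$ if $r<\infty$, and $u \notin E+N$ if $r=\infty$.
\end{lemma}

\begin{proof}
By assumption, $\lambda=\mu \circ \phi$ for a linear form $\mu$ on $E$ that vanishes on $E \cap N$. Applying Lemma~\ref{lem:cofinite} to the derivatives along a basis of $E \cap N$, we find a cofinite subspace $U$ on which $\partial_ef$ vanishes for all $e \in E \cap N$. Shrink $U$ so that also $f(E,E,U)=0$. Then
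\begin{displaymath}
f(e+tu)=f(e)+(\partial_ef)(u)\,t^2+f(u)\,t^3 \qquad (e \in E,\ u \in U,\ t \in k).
\end{displaymath}
Let $e_1,\ldots,e_m$ be a basis of $E$ modulo $E \cap N$. Taking $e=\phi(w)$ and $t=\ell(w)$ above, we see that the required identity holds for any $u \in U$ with
\begin{equation} \label{eq:system}
(\partial_{e_i}f)(u)=\mu(e_i) \quad (1 \le i \le m), \qquad f(u)=a.
\end{equation}
The $e_i$ are independent modulo $N$, so every non-trivial linear combination of the $\partial_{e_i}f$ has infinite strength. By Proposition~\ref{prop:values}, the system \eqref{eq:system} has a solution in every coset of a cofinite subspace.

It remains to choose the coset. If $r<\infty$, shrink $U$ so that $U \subset N$, and put $H=E$. If $r=\infty$, put $H=E+N$. In both cases $H$ has infinite codimension, so some linear form $\nu$ vanishes on $H$ but not on $U$. Solve \eqref{eq:system} in the coset $\{u \in U \mid \nu(u)=1\}$, which misses $H$.
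\end{proof}

\subsection{Adding all the terms}

Let $(W,g)$ have dimension $\le \aleph_0$ and residual rank $\le r$. If $W$ is finite dimensional, enlarge it to dimension $\aleph_0$ and pull $g$ back along a projection; by Proposition~\ref{prop:mono}, the residual rank does not increase. Since $N_g$ has codimension $\le r$, we can choose a basis $w_1,w_2,\ldots$ of $W$ with $w_j \in N_g$ for $j>r$. Let $x_1,x_2,\ldots$ be the coordinates.

If $r<\infty$, let $v_1,\ldots,v_r$ be a basis of $V$ modulo $N$, and put $\phi_0=x_1v_1+\cdots+x_rv_r$. If $r=\infty$, put $\phi_0=0$. For $j>r$ the form $f \circ \phi_0$ does not involve $x_j$. Proposition~\ref{prop:series} therefore applies to $g-f \circ \phi_0$, and gives
\begin{equation} \label{eq:series}
g=f \circ \phi_0+\sum_{n \ge 1} (\lambda_n\ell_n^2+a_n\ell_n^3)
\end{equation}
with properties (a) and (b). For $n=1,2,\ldots$, define $\phi_n=\phi_{n-1}+\ell_nu_n$, where $u_n$ is obtained by applying Lemma~\ref{lem:step} to $\phi_{n-1}$, $\lambda_n$, $\ell_n$, and $a_n$. To see that the lemma applies, suppose that $\phi_{n-1}(w) \in N$.
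\begin{itemize}
\item If $r<\infty$, then $u_1,\ldots,u_{n-1}$ lie in $N$. Hence $\phi_0(w) \in N$, and so $x_i(w)=0$ for all $i \le r$.
\item If $r=\infty$, then $u_m \notin \phi_{m-1}(W)+N$ for $1 \le m<n$. Hence $\phi_m(w) \in N$ forces $\ell_m(w)=0$ and $\phi_{m-1}(w) \in N$. Descending from $m=n-1$, we get $\ell_m(w)=0$ for all $m<n$.
\end{itemize}
In either case (b) gives $\lambda_n(w)=0$, as required.

By (a), the sequence $\phi_n(w)$ is eventually constant for each $w \in W$. Its final value $\phi(w)$ is linear in $w$. By construction, $f \circ \phi_n$ is the $n$th partial sum of \eqref{eq:series}, and so $f \circ \phi=g$.

Finally, suppose that $\phi(w)=0$, so that $\phi_n(w)=0$ for all large $n$. As $u_m \notin \phi_{m-1}(W)$ for all $m$, the same descent shows that every $\ell_m$ kills $w$. The $\ell_m$ include all the coordinates, so $w=0$. Thus $\phi$ is an injective embedding, and Theorem~\ref{mainthm} is proved. \qed

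\begin{remark}
Algebraic closedness was used only in Steps~1 and~3 of Proposition~\ref{prop:values}. The theorem thus holds over any field of characteristic $\ne 2,3$ in which all quadratic and cubic polynomials have a root.
\end{remark}

\subsection{Proof of Corollary~\ref{maincor}}

By the theorem, $\rrk$ is an order isomorphism from $\sX_3$ onto its image. For surjectivity, it suffices to show that the forms in Example~\ref{ex:model} have infinite strength. Each restricts to $h=\sum_{j \ge 1} z_j^3$, so by Lemma~\ref{lem:cofinite} we need only check that $h$ is non-zero on every cofinite subspace $U$ of the space with coordinates $z_j$. Let $\{e_j\}_{j \in J}$ be finitely many basis vectors spanning a complement to $U$. There is a non-zero $u \in U$ with $z_j(u)=0$ for all $j \in J$; say $z_i(u) \ne 0$. Also, $U$ contains a vector $u'=e_i+\sum_{j \in J} c_je_j$. Then $h(u,u,u')=z_i(u)^2 \ne 0$. \qed

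\end{document}
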